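\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\calh{\mathcal H}
\newcommand\cala{\mathcal A}
\newcommand\calp{\mathcal P}
\newcommand\cals{\mathcal S}
\newcommand\calv{\mathcal V}
\newcommand\dist{\operatorname{dist}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\renewcommand\phi{\varphi}

\begin{document}

\title[The singular space of a pseudomultiplier]{A distance formula for the singular space of a pseudomultiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agler, Lykova and Young proved that the singular space of a pseudomultiplier of a Hilbert function space is the orthogonal direct sum of its polar space and its ambiguous space. We deduce their theorem from one elementary limit: as $c\to\infty$, the distance from any vector to the space of vectors seen with value $c$ tends to its distance from the singular space. The proof uses no adjoints and inverts no operators. The same formula gives the sharp rate at which polar vectors can be approximated by definable vectors.
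\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A function can often be understood through the way it multiplies other functions. When those other functions make up a Hilbert space, properties of the multiplying function become properties of subspaces, and so can be examined by orthogonal projection. In this paper we use projections to give a short proof of a classification of singularities.

Throughout, $\calh$ is a \emph{Hilbert function space} on a set $\Omega$, that is, a Hilbert space of complex functions on $\Omega$ in which point evaluations are continuous \cite{Ar}. Inner products are linear in the first variable, and $k_\lambda$ is the vector which represents evaluation at $\lambda\in\Omega$.

Sarason \cite{S} treated bounded analytic functions on the unit disc $\D$ as operators on the Hardy space $H^2$. The work of Adamyan, Arov and Krein \cite{AAK} brought in functions with finitely many poles, which act only on a subspace of finite codimension. Agler and Young \cite{AY1} studied functions of this kind on general Hilbert function spaces under the name of \emph{pseudomultipliers}, and in \cite{AY2} they determined the spaces for which the theorem of Adamyan, Arov and Krein remains valid. Agler, Lykova and Young \cite{ALY} then attached to each pseudomultiplier a \emph{singular space}. Their principal result, \cite[Theorem 7.2]{ALY}, splits this space into a \emph{polar} part and an \emph{ambiguous} part.

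The only earlier proof of that theorem known to us is the original one, which works with the adjoint of the multiplication operator and has a separate argument for each of two inclusions. Here both inclusions are read off from a single limit, Lemma \ref{limit}. We prove everything from the definitions, assuming only the closed graph theorem and the basic properties of orthogonal projections.

The idea behind the lemma is classical. The spaces which occur in it are the deficiency subspaces of the multiplication operator, and the comparison of such spaces at neighbouring points is the method by which Krein and Krasnosel'skii showed that deficiency indices are locally constant; see \cite{KK}, \cite[Section 78]{AG} and, for the general theory of the gap between subspaces, \cite[Chapter IV]{K}. Our contribution is to observe that the same comparison, made at the point at infinity, proves the decomposition theorem.

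\section{Overview of the paper}

All the notions in this section are those of \cite[Section 2]{ALY}.

\medskip
\begin{center}{\sc 2.1. Pseudomultipliers}\end{center}

\begin{definition}
Let $D_\phi\subseteq\Omega$ be a \emph{set of uniqueness} for $\calh$, which means that no non-zero element of $\calh$ vanishes identically on it. Given $\phi:D_\phi\to\C$, put
\[
E_\phi=\{f\in\calh:\ \phi f=g \text{ on } D_\phi \text{ for some } g\in\calh\}.
\]
The function $g$ is determined by $f$ and is written $X_\phi f$. We call $\phi$ a \emph{pseudomultiplier} of $\calh$ if $E_\phi$ is closed and of finite codimension. Its \emph{singular space} is then $\cals_\phi=E_\phi^\perp$.
\end{definition}

The operator $X_\phi:E_\phi\to\calh$ of a pseudomultiplier is bounded. Indeed, its domain is closed, and so is its graph, because convergence in $\calh$ implies pointwise convergence.

\begin{example}\label{basic}
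For $\calh=H^2$ and $\phi(z)=1/z$ on $\D\setminus\{0\}$ we have $E_\phi=zH^2$ and $X_\phi(zh)=h$. Thus $\|X_\phi\|=1$ and $\cals_\phi=\C\mathbf 1$.
\end{example}

\begin{center}{\sc 2.2. Seeing a vector}\end{center}
\smallskip

Take a point $\omega\notin\Omega$ and a vector $v\in\calh$. Extend each $f\in\calh$ to a function $f_v$ on $\Omega\cup\{\omega\}$ by setting $f_v(\omega)=\ip fv$. With the norm $\|f_v\|=\|f\|$ these extensions form a Hilbert function space $\calh_v$.

\begin{definition}\label{sees}
A pseudomultiplier $\phi$ \emph{sees $v$ with value} $c\in\C$ if $\calh_v$ has a pseudomultiplier $\psi$ such that
\[
D_\psi\supseteq D_\phi\cup\{\omega\},\qquad \psi|D_\phi=\phi,\qquad \psi(\omega)=c,\qquad E_\psi=\{f_v:f\in E_\phi\}.
\]
We write $\calv_c$ for the set of vectors which $\phi$ sees with value $c$.
\end{definition}

\begin{center}{\sc 2.3. Ambiguous, definable and polar vectors}\end{center}

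\begin{definition}
Let $\phi$ be a pseudomultiplier of $\calh$.
\begin{enumerate}
\item[(i)] A vector is \emph{ambiguous} if $\phi$ sees it with every value. The \emph{ambiguous space} is $\cala_\phi=\bigcap_{c\in\C}\calv_c$.
\item[(ii)] A vector $d\neq0$ is \emph{definable} if $d\perp\cala_\phi$ and $d\in\calv_c$ for some $c$. This $c$ is unique, by Corollary \ref{amb} below, and is denoted by $\phi(d)$.
\item[(iii)] A vector $v\neq 0$ is \emph{polar} if it is the norm limit of a sequence of definable vectors $d_n$ for which $\phi(d_n)\to\infty$. The \emph{polar space} $\calp_\phi$ consists of the polar vectors and $0$.
\end{enumerate}
\end{definition}

\begin{center}{\sc 2.4. Decomposition of the singular space}\end{center}
\smallskip

In Section \ref{singular} we shall prove the following statement, which is \cite[Theorem 7.2]{ALY}.

\begin{theorem}[Agler, Lykova and Young]\label{main}
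For every pseudomultiplier $\phi$ of a Hilbert function space $\calh$, the set $\calp_\phi$ is a closed subspace of $\calh$, and there is an orthogonal decomposition
\[
\cals_\phi=\calp_\phi\oplus\cala_\phi.
\]
\end{theorem}

The proof in \cite{ALY} first expresses visibility and ambiguity in terms of $X_\phi^*$ (Lemma 5.1 and Proposition 5.3 there). A limit in the resulting equation shows that polar vectors are singular. For the converse, the resolvent of $X_\phi^*$ is applied to a singular vector, and the vectors obtained are shown to be visible. They need not be definable, so their ambiguous components are removed, and a further result (Lemma 6.1 there) ensures that this does not disturb their values.

We use instead the relation
\[
\lim_{c\to\infty}\dist(v,\calv_c)=\dist(v,\cals_\phi)\qquad\text{for all }v\in\calh.
\]
It gives both directions at once. The approximating vectors are just the points of $\calv_c$ nearest to $v$; they are visible by their definition, and they need no correction.

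Section \ref{visible} unwinds Definition \ref{sees}, and Section \ref{singular} contains the limit and the proof of the theorem. Section \ref{rate}, which is not needed for that proof, finds the sharp rate of convergence.

\section{Visible vectors and the ambiguous space}\label{visible}

From now on $\phi$ is a fixed pseudomultiplier of $\calh$, and we write $E=E_\phi$ and $X=X_\phi$. The following lemma is \cite[Lemma 5.1(i)]{ALY}, stated without the adjoint.

\begin{lemma}\label{orth}
For every $c\in\C$,
\[
\calv_c=\{cf-Xf:f\in E\}^\perp.
\]
\end{lemma}

\begin{proof}
Let $v\in\calv_c$, let $\psi$ be as in Definition \ref{sees} and let $f\in E$. Then $\psi f_v=g_v$ on $D_\psi$ for some $g\in\calh$. On $D_\phi$ this says that $g=Xf$, and at $\omega$ it says that $c\ip fv=\ip gv$. Hence $v\perp cf-Xf$.

Conversely, let $v\perp cf-Xf$ for all $f\in E$. Extend $\phi$ to a function $\psi$ on $D_\phi\cup\{\omega\}$, a set of uniqueness for $\calh_v$, by $\psi(\omega)=c$. For $f,g\in\calh$, the equation $\psi f_v=g_v$ holds on this set precisely when
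\[
f\in E,\qquad g=Xf\qquad\text{and}\qquad c\ip fv=\ip gv.
\]
By hypothesis the third condition follows from the first two. So $E_\psi=\{f_v:f\in E\}$, which is closed and of finite codimension in $\calh_v$. Thus $\psi$ is a pseudomultiplier and $v\in\calv_c$.
\end{proof}

\begin{corollary}\label{amb}
If $b\neq c$ then $\calv_b\cap\calv_c=(E+XE)^\perp=\cala_\phi$. In particular, $\cala_\phi$ is a closed subspace of $\cals_\phi$, and a definable vector has only one value.
\end{corollary}

\begin{proof}
If $v\in\calv_b\cap\calv_c$ then $b\ip fv=\ip{Xf}v=c\ip fv$ for all $f\in E$, so $v$ is orthogonal to both $E$ and $XE$. A vector orthogonal to both lies in every $\calv_a$, $a\in\C$, by Lemma \ref{orth}.
\end{proof}

\section{The singular space}\label{singular}

For any linear subspace $L$ of $\calh$, closed or not, the distance from $v$ to $L^\perp$ is the norm of the projection of $v$ on the closure of $L$. Hence, if $L\neq\{0\}$,
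\begin{equation}\label{duality}
\dist(v,L^\perp)=\sup_{0\neq g\in L}\frac{|\ip gv|}{\|g\|}.
\end{equation}

\begin{lemma}\label{limit}
For every $v\in\calh$, $\ \dist(v,\calv_c)\to\dist(v,\cals_\phi)$ as $c\to\infty$ in $\C$.
\end{lemma}

\begin{proof}
If $E=\{0\}$ then $\calv_c=\cals_\phi=\calh$. Otherwise, for $|c|>\|X\|$, Lemma \ref{orth} and equation \eqref{duality} give
\begin{equation}\label{formula}
\dist(v,\calv_c)=\sup_{f\in E,\ \|f\|=1}\frac{|\ip{f-c^{-1}Xf}{v}|}{\|f-c^{-1}Xf\|}.
\end{equation}
Since $\|c^{-1}Xf\|\le\|X\|/|c|$, the quotient tends to $|\ip fv|$ uniformly in $f$ as $c\to\infty$. The supremum therefore tends to $\sup_{f\in E,\,\|f\|=1}|\ip fv|$, which is $\dist(v,E^\perp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $\cala_\phi$ is a closed subspace of $\cals_\phi$, it is enough to show that $\calp_\phi=\cals_\phi\cap\cala_\phi^\perp$. Both sides contain $0$. Both are contained in $\cala_\phi^\perp$, since polar vectors are limits of definable ones. So consider a non-zero vector $v\perp\cala_\phi$.

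If $v$ is polar, choose definable vectors $d_n\to v$ with $\phi(d_n)\to\infty$. By Lemma \ref{limit},
\[
\dist(v,\cals_\phi)=\lim_n\dist(v,\calv_{\phi(d_n)})\le\lim_n\|v-d_n\|=0,
\]
and so $v\in\cals_\phi$.

If $v\in\cals_\phi$, let $d_n$ be the orthogonal projection of $v$ on $\calv_n$, for $n=1,2,\dots$. By Lemma \ref{limit}, $d_n\to v$. Both $v$ and $v-d_n$ are orthogonal to $\cala_\phi$, the latter because $\cala_\phi\subseteq\calv_n$. Hence $d_n\perp\cala_\phi$. For large $n$ we also have $d_n\ne0$, so that $d_n$ is definable with $\phi(d_n)=n$. Thus $v$ is polar.
\end{proof}

\begin{example}
Let $\calh=H^2$, let $m\ge1$, and put $\phi(z)=z^{-m}$ for $0<|z|<1$ and $\phi(0)=1$, as in \cite[Example 6.6]{ALY}. The equation $\phi f=g$ on $\D$ means that $f=z^mg$ and $g(0)=f(0)=0$. Thus $E=z^{m+1}H^2$ and $E+XE=zH^2$. By Corollary \ref{amb} and Theorem \ref{main},
\[
\cala_\phi=\C\mathbf 1\qquad\text{and}\qquad\calp_\phi=\operatorname{span}\{z,\dots,z^m\}.
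\]
\end{example}

\section{Approximation of polar vectors}\label{rate}

A closer look at formula \eqref{formula} makes Lemma \ref{limit} quantitative.

\begin{proposition}\label{sharp}
If $v\in\calh$ and $|c|>\|X\|$ then
\begin{equation}\label{bound}
\bigl|\dist(v,\calv_c)-\dist(v,\cals_\phi)\bigr|\le\frac{\|X\|}{|c|}\,\|v\|.
\end{equation}
In particular, if $v$ is polar then there is a definable vector $d$ such that $\phi(d)=c$ and $\|v-d\|\le\|X\|\,\|v\|/|c|$.
\end{proposition}

\begin{proof}
We may suppose that $E\neq\{0\}$. Let $f$ be a unit vector in $E$, let $g=f-c^{-1}Xf$, and let $P_f$ and $P_g$ be the orthogonal projections on $\C f$ and $\C g$. The Hermitian operator $T=P_f-P_g$ has trace zero and rank at most two, and so
\[
\|T\|^2=\tfrac12\operatorname{tr}T^2=1-\frac{|\ip fg|^2}{\|g\|^2}=\dist(f,\C g)^2\le\|f-g\|^2\le\frac{\|X\|^2}{|c|^2}.
\]
The quotient in \eqref{formula} equals $\|P_gv\|$, and therefore differs from $\|P_fv\|=|\ip fv|$ by at most $\|X\|\,\|v\|/|c|$. Taking suprema over $f$ gives \eqref{bound}.

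Now let $v$ be polar, so that $v\in\cals_\phi\cap\cala_\phi^\perp$, and let $d$ be its projection on $\calv_c$. Then $\|v-d\|\le\|X\|\,\|v\|/|c|<\|v\|$, whence $d\neq0$. Moreover $d\perp\cala_\phi$, as in the proof of Theorem \ref{main}.
\end{proof}

\begin{example}
The bound \eqref{bound} is attained. For the pseudomultiplier $1/z$ of Example \ref{basic} and $|c|>1$,
\[
\{cf-Xf:f\in E\}=(cz-1)H^2=\{h\in H^2:h(1/c)=0\}.
\]
Hence $\calv_c=\C k_{1/c}$, where $k_\lambda(z)=(1-\bar\lambda z)^{-1}$. The unit vector $\mathbf 1$ lies in $\cals_\phi$, and
\[
\dist(\mathbf 1,\calv_c)=\bigl(1-\|k_{1/c}\|^{-2}\bigr)^{1/2}=\frac1{|c|}=\frac{\|X\|}{|c|}.
\]
\end{example}

\end{document}
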